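\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigthmp}{Theorem}
\renewcommand{\thebigthmp}{\Alph{bigthmp}$'$}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Dilates of lacunary sequences with gaps of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every lacunary sequence has a dilate whose first $N$ terms
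leave no gap longer than $C/N$ modulo one, for every $N$. This order is
best possible. The best bound previously known was $(\log N)/N$, which is
also the size of the largest gap for a typical dilate. The dilation
factors with gaps $O(1/N)$ form a set of full Hausdorff dimension. The
proof treats the problem as a covering game, and rests on comparing the
set left uncovered by a random strategy with a union of much sparser
Bernoulli sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{The problem and its history}

Weyl proved in 1916 (\cite{We}) that if $(a_n)$ is an increasing sequence
of integers, then $(a_n\alpha)$ is uniformly distributed modulo one for
almost every $\alpha$. One can also ask what is achieved by a carefully
chosen $\alpha$. The question is especially natural for {\it lacunary}
sequences, that is, sequences of positive real numbers with
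$a_{n+1}/a_n\geq q$ for some $q>1$ and all $n$, since each new term then
depends on new digits of $\alpha$. Answering a question of Erd\H{o}s,
Pollington (\cite{Po}) and de Mathan (\cite{dM}) used this freedom to make
the distribution bad: every lacunary sequence has a dilate, with $\alpha$
irrational, that is not dense modulo one. A quantitative form is due to
Peres and Schlag (\cite{PS}).

Our subject is the opposite problem, that of making a dilate become dense
as fast as possible. Let $G_N(\alpha)$ be the length of the longest arc of
$\T=\R/\Z$ that contains none of the points
$$
a_1\alpha,\ a_2\alpha,\ \ldots,\ a_N\alpha.
$$
This number is called the {\it maximal gap}, or the {\it dispersion}, and
it is always at least $1/N$. For $a_n=2^n$ the order $1/N$ is attained: it
suffices to concatenate de Bruijn words (\cite{dB}) of orders $1,2,\ldots$
in the binary expansion of $\alpha$. That construction depends on exact
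relations between the terms, which a general lacunary sequence does not
have.

The general case was taken up by Chow and Technau (\cite{CT}), in
connection with inhomogeneous forms of Littlewood's conjecture. They
obtained gaps within a power of $\log N$ of the trivial bound. Stefanescu
(\cite{St}) then proved that for every lacunary sequence there is an
$\alpha$ with
\begin{equation}\label{E:St}
G_N(\alpha)\ll \frac{\log N}{N}.
\end{equation}
The remaining logarithm cannot be removed by a metric argument. Indeed,
Peres and Yang (\cite{PY}, see also \cite{PY2}) showed that for lacunary
sequences of integers, $(\log N)/N$ is the true order of $G_N(\alpha)$ for
almost every $\alpha$, just as for independent random points. The logarithm
is known to be unnecessary in a weaker problem, where each point of $\T$
has to lie within $C/n$ of $a_n\alpha$ only for infinitely many $n$; this is
a theorem of Hauke, Shubin, Stefanescu and Zafeiropoulos (\cite{HSSZ}).

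We remove the logarithm from \eqref{E:St}, and so determine the optimal
order of the maximal gap for every lacunary sequence.

\begin{bigthm}\label{T:A}
Let $q>1$.

There exists $C=C(q)$ such that: for every sequence of positive real
numbers with $a_{n+1}/a_n\geq q$, there is $\alpha\in\R$ with
$$
G_N(\alpha)\leq \frac{C}{N}\quad\text{for every } N\in\N.
$$
\end{bigthm}

The proof allows arbitrary shifts and produces many values of $\alpha$.

\begin{bigthm}\label{T:B}
Let $(a_n)$ be as in Theorem~\ref{T:A}, let $(\gamma_n)$ be any real
sequence, and let $G_N(\alpha)$ now denote the maximal gap of the points
$a_n\alpha+\gamma_n$, $n\leq N$.

There exists $C=C(q)$ such that: for every $A\geq C$ and every interval $I$
of positive length, the set
$$
\{\alpha\in I\colon \limsup_{N\to\infty} NG_N(\alpha)\leq A\}
$$
has Hausdorff dimension at least $1-C/A$. In particular, the set of
$\alpha\in I$ with $G_N(\alpha)=O(1/N)$ has dimension $1$.
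\end{bigthm}

A single $\alpha$ can also serve for many sequences.

\begin{bigthm}\label{T:C}
Consider countably many lacunary sequences, each having bounded ratios
$a_{n+1}/a_n$.

There exists $\alpha\in\R$ such that $G_N(\alpha)=O(1/N)$ for each of them,
the implied constant depending on the sequence.
\end{bigthm}

Applying this to the sequences $(b^n)$ we get a real number that imitates a
de Bruijn word in all bases at once: for all $b\geq 2$ and $n\in\N$, every
word of length $n$ occurs among the first $C_b\,b^n$ digits of its
expansion in base $b$.

All three theorems follow from one finite statement, which we formulate in
the next section.

\section{The main result as a covering game}

\subsection{Blocks and the game}
From now on $k$ is a large integer, and
$$
M=2^{20k},\qquad \ell=\log_2M=20k.
$$
We identify $\Z_M$ with $\{0,\ldots,M-1\}$ and call its elements {\it
cells}. The cell $u$ stands for the point $u/M$ of $\T$.

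\begin{definition}
A {\it block} of size $L\geq 1$ is a list
$\beta=(r_t,\varphi_t)_{1\leq t\leq L}$ of pairs of elements of $M^{-1}\Z$
such that $0\leq\varphi_t<1$ and
$$
M^{1/20}\leq r_1,\qquad r_{t+1}\geq 2r_t,\qquad r_L\leq M^{1/10}.
$$
We write $|\beta|=L$.
\end{definition}

Every block has size at most $\ell$, and there are at most $M^{3\ell}$
blocks. A block describes the points $r_ty+\varphi_t$ of $\T$, where
$y\in[0,1)$ is still to be chosen.

We discretize $y$ as follows. A {\it dyadic interval of level $n$} is an
interval $[i2^{-n},(i+1)2^{-n})$ contained in $[0,1)$. Let
$n_t=\lceil\log_2(Mr_t)\rceil$. The numbers $y$ with
$r_ty+\varphi_t\in M^{-1}\Z$ form an arithmetic progression whose
difference lies in $[2^{-n_t},2^{1-n_t})$. Hence a dyadic interval of level
$n_t$ contains at most one of them. If it does contain such a $y$, we say
that the interval is {\it $t$-marked}, with {\it label}
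$M(r_ty+\varphi_t)\bmod M$. The following facts are immediate.

\begin{itemize}
\item[(D1)] $\ell\leq n_t\leq 22k$ and $n_{t+1}\geq n_t+1$.
\item[(D2)] For $1\leq j\leq\ell$, a dyadic interval of level $n_t-j$
contains between $2^{j-1}$ and $2^j$ intervals that are $t$-marked. Their
labels are consecutive residues, and are distinct.
\item[(D3)] On the closure of a $t$-marked interval with label $u$ we have
$\norm{r_ty+\varphi_t-u/M}\leq 1/M$.
\end{itemize}

We say that $y$ {\it hits $u$ at $t$} if $y$ lies in a $t$-marked interval
with label $u$. We let $H(\beta,y)$ be the set of cells that $y$ hits at
some $t$. It depends only on the first $22k$ binary digits of $y$.

\begin{definition}
Let $W\subset\Z_M$. In each round of the {\it covering game} for $W$, an
opponent presents a block $\beta$, and then the player chooses
$y\in[0,1)$ and covers the cells of $H(\beta,y)$. Both know all earlier
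moves. The game ends as soon as all of $W$ is covered, and its {\it cost}
is the sum of the sizes of the blocks presented. We let $V(W)$ be the least
cost that the player can guarantee.
\end{definition}

Any given cell can be hit with any block, so $V(W)\leq\ell|W|$. For
$W=\Z_M$ this is the analog of \eqref{E:St}. Our main result saves the
factor $\ell$.

\begin{bigthmp}\label{T:A'}
There exist absolute constants $C_0,k_0\in\N$ such that
$V(\Z_M)\leq C_0M$ for all $k\geq k_0$.
\end{bigthmp}

\subsection{Plan of the proof}
We deduce Theorems~\ref{T:A}--\ref{T:C} from Theorem~\ref{T:A'} in
Section~\ref{S:dilates}, and prove Theorem~\ref{T:A'} in
Section~\ref{S:game}. Here is the idea.

Suppose that the cells still to be covered have density $2^{-s}$. A point
can then be steered into one of them by adjusting only about $s$ digits of
$y$, in place of $\ell$. Unfortunately, the digits that fix the fine
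position of one point also govern the coarse position of later points.
Steering may therefore keep the later points away from large parts of the
circle. We show that this rarely happens when the target set is {\it
random}, with independent coordinates. It remains to keep the target set
random. The cells on which the steering fails are not independent, but we
can place them inside a union of far sparser sets with independent
coordinates. Each of these sets is then treated as a new covering problem.

Repeated random covering goes back to R\"odl's method (\cite{Ro}), and
comparison of dependent fields with product measures is familiar from the
work of Liggett, Schonmann and Stacey (\cite{LSS}). We do not use their
results. The comparison needed here is proved in the Appendix.

\bigskip
{\bf Notation:} We write $\norm{x}$ for the distance from $x$ to the
nearest integer. The letter $s_0$ denotes a sufficiently large absolute
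integer constant, $k_0$ is sufficiently large in terms of $s_0$, and
$k\geq k_0$. We set $s_1=\lfloor 2\log_2\ell\rfloor$, so that $s_1\geq s_0$
and $2^s\leq\ell^2$ for $s\leq s_1$.

\section{From the covering game to dilates}\label{S:dilates}

In this section we assume Theorem~\ref{T:A'}. We first explain how terms of
a sequence give rise to a round of the game.

Suppose that $a_{n+1}\geq 3a_n$, and that the first $p$ binary digits of
$x\in[0,1]$ have been chosen. Then $x=(z+y)2^{-p}$, where $z$ is a known
integer and $y\in[0,1]$. Take a nonempty set of terms satisfying
\begin{equation}\label{E:bin}
2^k\leq a_n2^{-p}<2^{2k}.
\end{equation}
For these terms $a_nx+\gamma_n=ry+\varphi \pmod 1$, with $r=a_n2^{-p}$ and
a known $\varphi\in[0,1)$. Rounding $r$ and $\varphi$ down to multiples of
$1/M$ gives a block. The player's answer fixes the digits of $x$ in the
positions $(p,p+22k]$. By (D3), if the cell $u$ is covered in this round,
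then one of the terms satisfies
\begin{equation}\label{E:close}
\norm{a_nx+\gamma_n-u/M}\leq 3/M,
\end{equation}
whatever the later digits are. Thus, if we play in disjoint intervals of
positions with blocks of total size at least $C_0M$, the terms used leave
no gap longer than $7/M$. This holds for any choice of the digits outside
these intervals.

\begin{proposition}\label{P:digits}
Suppose that $a_1\geq 1$ and $a_{n+1}\geq 3a_n$ for all $n$, and let
$D\geq 23$ be an integer. The set of $x\in[0,1]$ such that
$G_N(x)\leq C_1D/N$ for all $N$ has Hausdorff dimension at least $1-22/D$.
Here $C_1$ is an absolute constant, and the shifts $\gamma_n$ are
arbitrary.
\end{proposition}

\begin{proof}
Divide the sequence into consecutive stages $k=k_0,k_0+1,\ldots$. Stage $k$
consists of $(D+2)k$ terms that we ignore, followed by $DC_02^{20k}$
working terms. Put a working term in bin $i$ if
$2^{ik}\leq a_n<2^{(i+1)k}$. Keep only the nonempty bins in one residue
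class modulo $D$, chosen so that they contain at least $C_02^{20k}$ terms.
For each bin kept, set $p=(i-1)k$ and reserve the digit positions
$(p,p+22k]$. The terms of the bin satisfy \eqref{E:bin}.

Each value of $p$ in stage $k$ exceeds the preceding value by at least
$Dk$, and the very first value is at least $Dk_0$. Within a stage this
follows from the choice of a residue class, and at the start of a stage it
follows from the ignored terms. So the reserved intervals are disjoint, and
at most $22n/D$ of the first $n$ positions are reserved, for every $n$.

Choose the unreserved digits arbitrarily, and choose the reserved digits of
stage $k$ by an optimal strategy for covering $\Z_M$, putting zeros once
that game has ended. Let $N_k\ll D2^{20k}$ be the last index of stage $k$.
For the resulting $x$ and $N_k\leq N<N_{k+1}$, we have
$$
G_N(x)\leq 7\cdot 2^{-20k}\ll D/N.
$$
For $N<N_{k_0}$ we have $G_N(x)\leq 1\ll D/N$.

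Now let the unreserved digits be independent fair bits. Any given string of
$n$ initial digits has probability at most $2^{-(1-22/D)n}$. The mass
distribution principle (\cite{Fa}, Section~4.1) gives the bound on the
dimension.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:A} and \ref{T:B}]
Let $d=\lceil\log 3/\log q\rceil$. The sequence $(a_{dn})$ has ratios at
least $3$, and its first $\lfloor N/d\rfloor$ terms are among
$a_1,\ldots,a_N$. For Theorem~\ref{T:A}, substitute $\alpha=x/a_d$ and
apply Proposition~\ref{P:digits} with $D=23$.

For Theorem~\ref{T:B}, substitute $\alpha=\alpha_0+\lambda x$, where
$\lambda>0$ and $[\alpha_0,\alpha_0+\lambda]\subset I$. Absorb
$a_n\alpha_0$ in the shifts, and discard the finitely many terms with
$\lambda a_{dn}<1$. Proposition~\ref{P:digits} gives
$\limsup_N NG_N(\alpha)\leq dC_1D$ on a set of dimension at least $1-22/D$.
It remains to take $D=\lfloor A/(dC_1)\rfloor$.
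\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Passing to subsequences as above, we can assume that the ratios of the
$j$-th sequence lie in $[3,q_j]$, for $j=1,2,\ldots$. For each $m\in\N$,
cut the digit positions in $(2^{20m},2^{20(m+1)}]$ into slots of length
$22m$, discarding the remainder. Give to the $j$-th sequence the slots
whose serial number is congruent to $2^{j-1}$ modulo $2^j$.

In these slots the $j$-th sequence plays the game with $k=m-m_j$, where
$m_j$ is a constant. In the slot $(p,p+22m]$ it uses all its terms that
satisfy \eqref{E:bin}. For large $m$ there are $\gg m/\log q_j$ such terms,
and the sequence has $\gg 2^{20m-j}/m$ slots, with absolute implied
constants. If $m_j$ is large enough, the total size of its blocks is
therefore at least $C_02^{20k}$ for all large $m$. The terms used have
indices $O_j(2^{20m})$ and leave no gap longer than $7\cdot 2^{-20(m-m_j)}$.
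This gives the result.
\end{proof}

\section{Background on random sets}\label{S:background}

\subsection{Concentration}
We use the following standard inequality.

\begin{theorem}[{\bf McDiarmid~\cite{Mc}}]\label{T:Mc}
Let $X$ be a real function of finitely many independent random variables.
Suppose that changing the $i$-th variable changes $X$ by at most $c_i$.
Then for $\lambda>0$, each of the events $X\geq\E X+\lambda$ and
$X\leq \E X-\lambda$ has probability at most
$\exp(-2\lambda^2/\sum_ic_i^2)$.
\end{theorem}

\subsection{Sparse and negligible sets}
For $h\in\N$, let $U_h$ be the random subset of $\Z_M$ that contains each
cell independently with probability $2^{-h}$. For a real function $F$ on
the subsets of $\Z_M$ we write $\bar F(h)=\E F(U_h)$.

\begin{definition}
A random set $B\subset\Z_M$ is {\it $h$-sparse} if $\E F(B)\leq\bar F(h)$
for every increasing function $F$.

It is {\it $s$-negligible} if it is contained in a finite union
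$\bigcup_iB_i$, where $B_i$ is $h_i$-sparse for an integer
$h_i\geq 2^{s/10}$, and each integer $h$ occurs at most $h^{20}$ times
among the $h_i$.
\end{definition}

No independence between the different sets $B_i$ is required. Here is a
first source of sparse sets.

\begin{lemma}\label{L:color}
Let $B\subset\Z_M$ be a random set defined in terms of independent random
variables. Suppose that the event $u\in B$ has probability at most $2^{-h}$
and depends only on the variables in a fixed set $S(u)$. If each $S(u)$
meets $S(u')$ for fewer than $\Delta$ other cells $u'$, where
$\Delta\in\N$, then $B$ is a union of $\Delta$ sets that are $h$-sparse.
\end{lemma}

\begin{proof}
Color the cells greedily with $\Delta$ colors, so that cells of the same
color have disjoint sets $S(u)$. Within a color class the events $u\in B$
are independent. So the part of $B$ in this class can be coupled with $U_h$
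so as to be a subset of it.
\end{proof}

\subsection{Gauges}
A {\it gauge} is an increasing function $F$ on the subsets of $\Z_M$ such
that
$$
F(\emptyset)=0,\qquad F(\{u\})\leq\ell,\qquad F(W\cup W')\leq F(W)+F(W').
$$
The function $V$ is a gauge, because the player can cover $W$ first and
$W'$ afterwards. If $F$ is a gauge and $B$ is $s$-negligible, then
\begin{equation}\label{E:Lambda}
\E F(B)\leq\Lambda_F(s),\quad\text{where}\quad
\Lambda_F(s)=\sum_{h\geq 2^{s/10}}h^{20}\bar F(h).
\end{equation}
The next lemma justifies the word ``negligible''.

\begin{lemma}\label{L:boot}
Let $F$ be a gauge, $c\geq 1$, and $s_*\geq s_0$. Suppose that
$$
\bar F(s)\leq c\,2^{-s/5}M+\Lambda_F(s)\quad\text{for } s_*\leq s\leq s_1.
$$
Then $\bar F(s)\leq 2c\,2^{-s/5}M$ for all $s\geq s_*$.
\end{lemma}

\begin{proof}
If $s>s_1$, then $2^s>\ell^2$ and
$\bar F(s)\leq\ell\,2^{-s}M\leq 2^{-s/5}M$. For the remaining $s$ we use
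downward induction. Since $s_0$ is large, we have $2^{s/10}>s$ and
$$
\Lambda_F(s)\leq 2cM\sum_{h\geq 2^{s/10}}h^{20}2^{-h/5}\leq c\,2^{-s/5}M.
\qedhere
$$
\end{proof}

\section{The value of the covering game}\label{S:game}

\subsection{Proof of Theorem~\ref{T:A'} assuming two propositions}
The player will choose $y$ at random, from distributions that steer only a
few digits at a time.

\begin{definition}
A {\it scheme of type $\sigma$} for a block $\beta$ is a pair $(T,\nu)$
with the following properties.
\begin{itemize}
\item[(i)] $T\subset\{1,\ldots,|\beta|\}$, and distinct elements of $T$
differ by at least $30\sigma$.
\item[(ii)] $\nu$ is a probability measure on $[0,1)$. Under $\nu$, each
binary digit whose position is outside the {\it runs}
$(n_t-\sigma,n_t]$, $t\in T$, is a fair bit conditionally on all earlier
digits. We call these positions {\it free}.
\end{itemize}
The {\it yield} of the scheme is the function
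$$
p(u)=\sum_{t\in T}\nu\{y\colon y\text{ hits $u$ at $t$}\}.
$$
\end{definition}

By (D1), any two runs are separated by at least $29\sigma$ free positions.

\begin{definition}
Let $s_0\leq s\leq s_1$. A {\it fractional $(\beta,s)$-cover} of
$W\subset\Z_M$ consists of finitely many schemes for $\beta$, with types
$\sigma_i\in[s,s_1]$, yields $p_i$, and weights $w_i\geq 0$, together with a
function $e\colon\Z_M\to[0,\infty)$, such that
\begin{equation}\label{E:cover}
\frac{1}{|\beta|}\sum_iw_i2^{-\sigma_i/4}p_i(u)+e(u)\geq 1
\quad\text{for all } u\in W.
\end{equation}
Its {\it price} is $\sum_iw_i+\ell\sum_ue(u)$. We denote the infimum of the
prices by $\tau_{\beta,s}(W)$.
\end{definition}

Covers can be added, and $e={\bf 1}_{\{u\}}$ covers the cell $u$, so
$\tau_{\beta,s}$ is a gauge. The factor $2^{-\sigma_i/4}$ asks for a surplus
of hits, which will be needed when we pass to actual play.

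\begin{proposition}\label{P:fractional}
Let $s_0\leq s\leq s_1$. With probability at least $1-1/M$, we have
$\tau_{\beta,s}(U_s)\leq 3\cdot 2^{-s/5}M$ for every block $\beta$.
\end{proposition}

\begin{proposition}\label{P:rounding}
Let $s_0\leq s\leq s_1$, $v\geq 2\ell$, and $U\subset\Z_M$. If
$\tau_{\beta,s}(U)<v$ for every block $\beta$, then
$$
V(U)\leq 6v+\Lambda_V(s).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:A'}]
Let $s_0\leq s\leq s_1$. On the event of Proposition~\ref{P:fractional} we
apply Proposition~\ref{P:rounding} to $U=U_s$, with $v=4\cdot 2^{-s/5}M$.
Outside this event we use $V(U_s)\leq\ell M$. Averaging gives
$$
\bar V(s)\leq 24\cdot 2^{-s/5}M+\Lambda_V(s)+\ell
\leq 25\cdot 2^{-s/5}M+\Lambda_V(s).
$$
By Lemma~\ref{L:boot}, $\bar V(s_0)\leq 50M$.

Now color the cells independently and uniformly with $2^{s_0}$ colors. Each
color class is distributed as $U_{s_0}$. Since $V$ is subadditive,
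$$
V(\Z_M)\leq 2^{s_0}\bar V(s_0)\leq 50\cdot 2^{s_0}M. \qedhere
$$
\end{proof}

\subsection{Fractional covers of a random set}
Fix a block $\beta$ of size $L$ and a type $\sigma\in[s_0,s_1]$. In this
subsection we write
$$
K=2^\sigma\leq\ell^2,\qquad \delta=K/M,\qquad U=U_\sigma,
$$
and we let $T$ be the set of $t\in\{1,\ldots,L\}$ with
$t\equiv 1\pmod{30\sigma}$. Thus $|T|\geq L/(30\sigma)$.

For $t\in T$ we define a function $f_t\colon[0,1)\to[0,K]$, constant on the
dyadic intervals of level $n_t$. Let $J$ be a dyadic interval of level
$n_t-\sigma$. Suppose that it contains $a$ intervals that are $t$-marked,
and that $b$ of these have their label in $U$. If $b=0$, put $f_t=1$ on
$J$. If $b>0$, put $f_t=a/b$ on those $b$ intervals, $f_t=0$ on the other
$t$-marked intervals, and $f_t=1$ on the rest of $J$. These functions have
three properties.

\begin{itemize}
\item[(F1)] The average of $f_t$ on every dyadic interval of level
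$n_t-\sigma$ is $1$.
\item[(F2)] For every $y$ we have $\E f_t(y)=1$, the expectation being over
$U$.
\item[(F3)] The value $f_t(y)$ depends only on which of the cells $v$ with
$\norm{v/M-r_ty-\varphi_t}\leq\delta$ belong to $U$.
\end{itemize}

Only (F2) needs a comment. By (D2) the $a$ labels in $J$ are distinct, so
the $a$ corresponding values of $f_t$ have the same distribution, and their
sum is always $a$.

By (F1), the measure $d\nu=\prod_{t\in T}f_t(y)\,dy$ makes $(T,\nu)$ a
scheme of type $\sigma$. The next lemma shows that it hits nearly every
cell of $U$ much more often than Lebesgue measure does.

\begin{lemma}\label{L:degree}
For every $m\in T$ there exist a fixed set $E_m$ with $|E_m|\leq M^{1/2}$,
and a $\sigma$-negligible set $B_m$, such that
$$
\nu\{y\colon y\text{ hits $u$ at $m$}\}\geq\frac{\sqrt K}{16M}
\quad\text{for all } u\in U\setminus(B_m\cup E_m).
$$
\end{lemma}

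\begin{proof}
Let $\kappa=\lfloor r_m\rfloor+1$. The $m$-marked intervals with label $u$
correspond to the points
$$
y_z=\frac{u/M+z-\varphi_m}{r_m}\in[0,1),\qquad z\in Z(u),
$$
where $Z(u)\subset\{0,\ldots,\kappa\}$ and $|Z(u)|\geq\kappa-1\geq\kappa/2$.
By (F1),
$$
\nu\{y\colon y\text{ hits $u$ at $m$}\}
=2^{-n_m}\sum_{z\in Z(u)}f_m(y_z)\prod_{t\in T,\ t<m}f_t(y_z).
$$
Call $u$ {\it crowded} if more than $\sqrt K$ of the cells
$u-K,\ldots,u+K$ belong to $U$. If $u\in U$ is not crowded, then (D2) gives
$f_m(y_z)\geq\sqrt K/2$. Since $2^{-n_m}|Z(u)|\geq 1/(4M)$, the required
bound holds for such a cell provided that
\begin{equation}\label{E:D}
D(u):=\frac{1}{|Z(u)|}\sum_{z\in Z(u)}\ \prod_{t\in T,\ t<m}f_t(y_z)
\geq\frac12.
\end{equation}
We study the cells where \eqref{E:D} fails. Throughout, $t$ and $t'$ denote
elements of $T$ smaller than $m$.

\smallskip
{\bf Step 1: the cells on which a factor depends.}
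Put $\theta_t=r_t/r_m$, so that $M^{-1/20}\leq\theta_t\leq 2^{t-m}$. We have
$$
r_ty_z+\varphi_t=\theta_tz+\theta_tu/M+c_t,
$$
with $c_t$ independent of $u$ and $z$. Let $S_t(u)$ be the set of cells $v$
such that
\begin{equation}\label{E:S}
\norm{v/M-\theta_tz-\theta_tu/M-c_t}\leq\delta
\end{equation}
for some $z\in\{0,\ldots,\kappa\}$. By (F3), the values $f_t(y_z)$ depend
only on $U\cap S_t(u)$. Define
$$
J_t=\{j\in\Z\colon |j|\leq\kappa,\ \norm{j\theta_t}\leq 2\delta\},
\qquad Q(t)=\kappa/|J_t|.
$$
Since $4\delta<\theta_t$, each integer is within $2\delta$ of $j\theta_t$
for at most one $j$. As $\kappa\theta_t\geq r_t\geq 3$, this gives
$|J_t|\leq 2\kappa\theta_t+3\leq 3\kappa\theta_t$, that is,
\begin{equation}\label{E:Q}
Q(t)\geq\frac{1}{3\theta_t}\geq\frac{2^{m-t}}{3}.
\end{equation}
For given $u$ and $v$, any two solutions $z$ of \eqref{E:S} differ by an
element of $J_t$. Therefore
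\begin{equation}\label{E:influence}
|\{z\in Z(u)\colon \eqref{E:S}\text{ holds}\}|\leq \frac{2|Z(u)|}{Q(t)}.
\end{equation}

Next we use Ruzsa's covering argument (\cite{Ru}). Take a maximal set of
integers $z\in[0,\kappa]$ for which the points $\theta_tz$ are more than
$4\delta$ apart in $\T$. The corresponding sets $z+J_t$ are disjoint
subsets of $[-\kappa,2\kappa]$, so there are at most $4Q(t)$ of them. By
maximality, $v\in S_t(u)$ implies that
$$
\norm{v/M-\theta_tu/M-\omega}\leq 5\delta
$$
for one of at most $4Q(t)$ points $\omega$ that do not depend on $u$ or
$v$. For fixed $\omega$ and $u$, this inequality has at most $11K$
solutions $v$. For fixed $\omega$ and $v$, it has at most
$10K/\theta_t+2\leq 32KQ(t)$ solutions $u$. Hence
\begin{equation}\label{E:rowcol}
|S_t(u)|\leq 44KQ(t),\qquad
|\{u\colon v\in S_t(u)\}|\leq 128KQ(t)^2.
\end{equation}

\smallskip
{\bf Step 2: different factors are independent.}
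Let $E_m$ be the set of $u$ for which $S_t(u)\cap S_{t'}(u)\neq\emptyset$
for some $t<t'$. For such a triple $u,t,t'$, the number
$(\theta_{t'}-\theta_t)u/M$ is within $2\delta$ of one of $(\kappa+1)^2$
points of $\T$ that depend only on $t,t'$. Since
$M^{-1/20}\leq\theta_{t'}-\theta_t<1$, we get
$$
|E_m|\leq\ell^2(\kappa+1)^2(4KM^{1/20}+2)\leq M^{1/2}.
$$

\smallskip
{\bf Step 3: adding the factors one at a time.}
List the indices $t$ as $t_1,t_2,\ldots$ in such a way that the numbers
$Q_i=Q(t_i)$ are nondecreasing. One of $t_1,\ldots,t_i$ is at most
$m-30\sigma i$, so \eqref{E:Q} gives
\begin{equation}\label{E:Qi}
Q_i\geq K^{29i}.
\end{equation}
Let $D_i(u)$ be the average in \eqref{E:D} with the product restricted to
$t_1,\ldots,t_i$, and let $D_0(u)=1$. Define
$$
B^{(i)}=\{u\notin E_m\colon D_i(u)\leq D_{i-1}(u)-Q_i^{-1/8}\}.
$$
By \eqref{E:Qi} we have $\sum_iQ_i^{-1/8}<1/2$. So \eqref{E:D} holds for
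every $u$ outside $E_m$ and the sets $B^{(i)}$.

Fix $u\notin E_m$, and condition on the part of $U$ outside $S_{t_i}(u)$.
This fixes the first $i-1$ factors. By (F2), the conditional mean of
$D_i(u)$ is $D_{i-1}(u)$. By \eqref{E:influence}, changing the status of
one cell of $S_{t_i}(u)$ changes $D_i(u)$ by at most $2K^i/Q_i$. By
\eqref{E:rowcol} and \eqref{E:Qi}, the squares of these bounds add up to at
most
$$
176K^{2i+1}/Q_i\leq Q_i^{-3/4}.
$$
Theorem~\ref{T:Mc} now gives
$$
\PP(u\in B^{(i)})\leq\exp(-2Q_i^{1/2})\leq 2^{-h_i},
\quad\text{where } h_i=\lceil Q_i^{1/2}\rceil.
$$
The event $u\in B^{(i)}$ depends only on the part of $U$ in
$S_{t_1}(u)\cup\ldots\cup S_{t_i}(u)$. By \eqref{E:rowcol}, each such union
meets at most
$$
44iKQ_i\cdot 128iKQ_i^2<Q_i^4\leq h_i^8
$$
of the others. By Lemma~\ref{L:color}, the set $B^{(i)}$ is a union of
$h_i^8$ sets that are $h_i$-sparse. Also $h_i\geq K$ and $i\leq h_i$, by
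\eqref{E:Qi}.

\smallskip
{\bf Step 4: crowded cells.}
Let $h_0=\lceil\sqrt K\rceil$. A cell is crowded with probability at most
$$
\binom{2K+1}{h_0}K^{-h_0}\leq\frac{3^{h_0}}{h_0!}\leq 2^{-h_0}.
$$
By Lemma~\ref{L:color}, the crowded cells form a union of $4K+1\leq 5h_0^2$
sets that are $h_0$-sparse.

Let $B_m$ consist of the crowded cells and the cells of all the sets
$B^{(i)}$. We have written $B_m$ as a union of $h$-sparse sets with
$h\geq 2^{\sigma/2}$, each value of $h$ being used at most
$h^9+5h^2\leq h^{20}$ times. Hence $B_m$ is $\sigma$-negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fractional}]
Fix $\beta$, let $F=\tau_{\beta,s}$, and let $s\leq\sigma\leq s_1$. Give the
scheme $(T,\nu)$ constructed above the weight $w=480\sigma K^{-1/4}M$. By
Lemma~\ref{L:degree}, its yield satisfies
$$
\frac{wK^{-1/4}p(u)}{L}\geq
\frac{1}{|T|}\sum_{m\in T}\big(1-{\bf 1}_{B_m\cup E_m}(u)\big)
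\quad\text{for } u\in U_\sigma.
$$
Adding to this scheme the average over $m\in T$ of fractional covers of the
sets $B_m\cup E_m$, we obtain a fractional cover of $U_\sigma$. So
$$
F(U_\sigma)\leq w+\ell M^{1/2}+\frac{1}{|T|}\sum_{m\in T}F(B_m).
$$
Since $\sigma\geq s_0$ and $K\leq\ell^2$, the first two terms add up to at
most $2^{-\sigma/5}M$. Taking expectations and using \eqref{E:Lambda}, we
get $\bar F(\sigma)\leq 2^{-\sigma/5}M+\Lambda_F(\sigma)$. Lemma~\ref{L:boot}
then gives $\bar F(s)\leq 2\cdot 2^{-s/5}M$.

Changing one cell changes a gauge by at most $\ell$, and
$2^{-s/5}M\geq M/\ell$. Hence, by Theorem~\ref{T:Mc},
$$
\PP\big(F(U_s)>3\cdot 2^{-s/5}M\big)\leq\exp(-2M/\ell^4).
$$
We finish by summing this bound over the at most $M^{3\ell}$ blocks.
\end{proof}

\subsection{From fractional covers to strategies}
We now let the player sample from the fractional covers. A single round
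hits many cells, so the cells that remain uncovered are dependent. However,
a short stretch of digits has a substantial effect on only a few arcs of
cells. This allows us to apply Lemma~\ref{L:martingale} of the Appendix,
one scale at a time.

\begin{proof}[Proof of Proposition~\ref{P:rounding}]
For every $W\subset\Z_M$ there is a block $\beta(W)$ such that
\begin{equation}\label{E:opponent}
V(W)\leq|\beta(W)|+V\big(W\setminus H(\beta(W),y)\big)
\quad\text{for all } y.
\end{equation}
Otherwise the player could answer every first block so as to guarantee a
cost of at most $V(W)-1$. For each block $\beta$, fix a fractional
$(\beta,s)$-cover of $U$ of price at most $v$.

\smallskip
{\bf Step 1: a random play.}
Start with $W=U$. In each round take the block $\beta=\beta(W)$, and choose
the $i$-th scheme of its cover with probability $w_i/v$. Draw the first
$22k$ digits of $y$, one after the other, from the measure of that scheme,
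and remove $H(\beta,y)$ from $W$. With the remaining probability choose no
scheme and play $y=0$. Stop when the total size of the blocks first reaches
$v$, and call the final set $W_*$. By \eqref{E:opponent}, in every outcome
\begin{equation}\label{E:play}
V(U)\leq v+\ell+V(W_*).
\end{equation}

For $s\leq\sigma\leq s_1$ define the random quantities
$$
P^\sigma(u)=\sum_{\text{rounds}}\ \sum_{i\colon\sigma_i=\sigma}
\frac{w_i}{v}\,p_i(u),\qquad
e^*(u)=\sum_{\text{rounds}}\frac{|\beta|}{v}\,e(u),
$$
where each summand refers to the block of that round and to its cover.
Summing \eqref{E:cover} with the weights $|\beta|/v$, we get
$$
\sum_\sigma2^{-\sigma/4}P^\sigma(u)+e^*(u)\geq 1\quad\text{for } u\in U.
$$
Since $\sum_ue^*(u)\leq 2v/\ell$, the set $E=\{u\colon e^*(u)>1/2\}$ has at
most $4v/\ell$ cells, and so $V(E)\leq 4v$. Moreover,
$\sum_{\sigma\geq s_0}2^{-\sigma/8}<1/2$. Therefore every
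$u\in U\setminus E$ satisfies
\begin{equation}\label{E:rich}
P^\sigma(u)\geq 2^{\sigma/8}\quad\text{for some }\sigma\in[s,s_1].
\end{equation}

\smallskip
{\bf Step 2: between expected and actual hits.}
Let $j_*$ be the power of $2$ with $8\log_2\ell\leq j_*<16\log_2\ell$. We
use the scales $j\in\{0,1,2,4,\ldots,j_*\}$, and write $j^+=\max(1,2j)$ for
the successor of $j$. Note that $s_1+j_*\leq\ell$.

Consider a round in which a scheme $(T,\nu)$ of type $\sigma$ is chosen,
and let $t\in T$. Let $Z_{t,0}(u)$ be the indicator of the event that $y$
hits $u$ at $t$. For $j\geq 1$, let $Z_{t,j}(u)$ be the conditional
probability of this event under $\nu$, given the first $n_t-\sigma-j$
digits of $y$. By (D2), the function $Z_{t,j}$ is supported on at most
$2^{\sigma+j}$ consecutive cells. We claim that
\begin{equation}\label{E:small}
Z_{t,j}(u)\leq 2^{-j/2}.
\end{equation}
For $j=0$ there is nothing to prove. For $j\geq 1$, the known digits are
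compatible with at most one $t$-marked interval with label $u$, again by
(D2). So hitting $u$ prescribes the digits in the positions
$(n_t-\sigma-j,n_t-\sigma]$. Every run that meets this range is followed,
within the range, by at least $29\sigma$ free positions. Hence at least
half of the $j$ positions are free, and \eqref{E:small} follows.

Let $P^\sigma_j(u)$ be the sum of $Z_{t,j}(u)$ over all rounds in which a
scheme of type $\sigma$ is chosen, and over all $t\in T$. If $u\in W_*$,
then $P^\sigma_0(u)=0$.

At the other end, by \eqref{E:small}, each round contributes at most
$\ell^{-3}$ to $P^\sigma_{j_*}(u)$. The conditional means of these
contributions, given the earlier rounds, add up to $P^\sigma(u)$. Apply
part $(i)$ of Lemma~\ref{L:martingale} with $b=\ell^{-3}$, $\lambda=1$ and
$\varepsilon=1/2$, and sum over $u$ and $\sigma$. Outside an event $\Omega_0$
of probability at most $\ell M e^{-\ell^3/16}\leq 1/(\ell M)$, we obtain
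\begin{equation}\label{E:top}
P^\sigma_{j_*}(u)\geq P^\sigma(u)/2
\quad\text{whenever } P^\sigma(u)\geq 1.
\end{equation}

For a scale $j<j_*$ put $\varepsilon_j=1/(16j^+)$ and
$$
B^\sigma_j=\big\{u\colon P^\sigma_{j^+}(u)\geq 2^{\sigma/8}/4,\ \
P^\sigma_j(u)<(1-2\varepsilon_j)P^\sigma_{j^+}(u)\big\}.
$$
We claim that
\begin{equation}\label{E:left}
W_*\subset E\cup\bigcup_{\sigma,j}B^\sigma_j
\quad\text{outside }\Omega_0.
\end{equation}
Indeed, let $u\in W_*\setminus E$ and take $\sigma$ as in \eqref{E:rich}.
Then $P_0^\sigma(u)=0$, while $P^\sigma_{j_*}(u)\geq 2^{\sigma/8}/2$ by
\eqref{E:top}. So there is a largest scale $j$ with
$P^\sigma_j(u)<(1-2\varepsilon_j)P^\sigma_{j^+}(u)$. The product of all the
numbers $1-2\varepsilon_j$ is at least $3/4$, hence $u\in B^\sigma_j$.

\smallskip
{\bf Step 3: the union in \eqref{E:left} is negligible.}
Fix $\sigma$ and $j<j_*$. The sums $P^\sigma_j$ and $P^\sigma_{j^+}$ run
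over pairs consisting of a round and an index $t\in T$. Divide these pairs
into $j^+$ classes, according to the rank of $t$ in $T$ modulo $j^+$. Put
$$
\lambda=\frac{\varepsilon_j2^{\sigma/8}}{4j^+}.
$$
If $u\in B^\sigma_j$, then for at least one class we have
\begin{equation}\label{E:class}
\sum Z_{t,j^+}(u)\geq\lambda,\qquad
\sum Z_{t,j}(u)\leq(1-\varepsilon_j)\sum Z_{t,j^+}(u),
\end{equation}
the sums being over that class. To see this, note that the classes that
violate the first inequality contribute at most
$\varepsilon_jP^\sigma_{j^+}(u)$ to $P^\sigma_{j^+}(u)$. If all the other
classes violated the second inequality, we would get
$P^\sigma_j(u)\geq(1-\varepsilon_j)^2P^\sigma_{j^+}(u)$, contrary to the
definition of $B_j^\sigma$.

Fix a class and list its pairs in the order in which they occur. For the
$n$-th pair, let $\xi_n=Z_{t,j}$, and let $\cF_{n-1}$ be the information
available once the scheme of that round and the first $n_t-\sigma-j^+$
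digits of its $y$ have been drawn. If there is no $n$-th pair, let $\xi_n=0$
and let $\cF_{n-1}$ record the whole play. Two indices $t<t'$ of the same
class and round satisfy
$$
n_{t'}-\sigma-j^+\geq n_t+30\sigma j^+-\sigma-j^+\geq n_t.
$$
Hence $\xi_n$ is $\cF_n$-measurable, and $\E(\xi_n|\cF_{n-1})=Z_{t,j^+}$.

We can therefore apply part $(ii)$ of Lemma~\ref{L:martingale}, with
$b=2^{-j/2}$, $\varepsilon=\varepsilon_j$ and $\Delta=2^{\sigma+j^+}$. Since
$\sigma\geq s_0$, we have
$$
\frac{\varepsilon_j^2\lambda}{4b}
=\frac{2^{\sigma/8}\,2^{j/2}}{2^{16}(j^+)^4}\geq h,
\quad\text{where } h=h(\sigma,j)=\lceil 2^{\sigma/10}\,2^{j/4}\rceil.
$$
So the set of cells satisfying \eqref{E:class} is a union of $2\Delta$ sets
that are $h$-sparse. Consequently $B^\sigma_j$ is contained in a union of
$$
2\Delta j^+\leq 8\cdot 2^\sigma16^j\leq 8h^{16}
$$
such sets. We have $h\geq 2^{s/10}$, and a given $h$ arises from at most
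$h^2$ pairs $(\sigma,j)$. As $8h^{18}\leq h^{20}$, the set
$\bigcup_{\sigma,j}B^\sigma_j$ is $s$-negligible.

By \eqref{E:left} and \eqref{E:Lambda}, and the bound $V(W_*)\leq\ell M$ on
$\Omega_0$, we conclude that $\E V(W_*)\leq 4v+\Lambda_V(s)+1$. Taking
expectations in \eqref{E:play} completes the proof.
\end{proof}

\subsection{Remarks and questions}
As $q\to 1$, our proof gives $C(q)=O(1/(q-1))$ in Theorem~\ref{T:A},
because it discards all but one in every $d$ terms.

\begin{question}
What is the order of the best constant $C(q)$ as $q\to 1$?
\end{question}

In the applications to Littlewood's conjecture in \cite{CT} and \cite{St},
the dilation factor has to be badly approximable. Our construction does not
control its continued fraction.

\begin{question}
Does every lacunary sequence admit a badly approximable $\alpha$ with
$G_N(\alpha)=O(1/N)$?
\end{question}

\section{Appendix: Martingales that move one at a time}

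Part $(i)$ of the following lemma is a form of a well known inequality of
Freedman (\cite{Fr}). Part $(ii)$ rests on the principle that martingales
which never move simultaneously behave like independent ones. Knight's
theorem (\cite{Kn}) is a classical instance of this principle in continuous
time.

\begin{lemma}\label{L:martingale}
Let $(\cF_n)_{0\leq n\leq n_*}$ be a filtration on a finite probability
space, and let $b,\lambda>0$ and $0<\varepsilon\leq 1/2$. For $u\in\Z_M$ and
$1\leq n\leq n_*$, let $\xi_n(u)\in[0,b]$ be $\cF_n$-measurable, and put
$\mu_n(u)=\E(\xi_n(u)|\cF_{n-1})$. Define
$$
B=\Big\{u\colon \sum_n\mu_n(u)\geq\lambda,\ \
\sum_n\xi_n(u)\leq(1-\varepsilon)\sum_n\mu_n(u)\Big\}
$$
and $\rho=\exp(-\varepsilon^2\lambda/(4b))$. Then:

$(i)$ We have $\PP(u\in B)\leq\rho$ for every $u$.

$(ii)$ Suppose that for every $n$, in every outcome, the function $\mu_n$
is supported on at most $\Delta$ consecutive cells. If $\rho\leq 2^{-h}$,
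then $B$ is a union of $2\Delta$ sets that are $h$-sparse.
\end{lemma}

\begin{proof}
$(i)$ Let $\theta=\varepsilon/2$. The products
$$
Y_n(u)=\prod_{i\leq n}\frac{1-\theta\xi_i(u)/b}{1-\theta\mu_i(u)/b}
$$
form a positive martingale with $Y_0(u)=1$. For $0\leq x\leq\theta$ we have
$-(1+\theta)x\leq\log(1-x)\leq-x$. So if $u\in B$, then
$$
\log Y_{n_*}(u)\geq\frac{\theta}{b}
\big(1-(1+\theta)(1-\varepsilon)\big)\sum_n\mu_n(u)
\geq\frac{\varepsilon^2\lambda}{4b}.
$$
Thus $Y_{n_*}(u)\geq 1/\rho$ for $u\in B$, and $(i)$ follows from Markov's
inequality.

$(ii)$ Color $\Z_M$ greedily with $2\Delta$ colors, so that any $\Delta$
consecutive cells have different colors. Let $\Gamma$ be a color class. We
show that $B\cap\Gamma$ is $h$-sparse.

Let $F$ be an increasing function on the subsets of $\Z_M$. For
$x\in[0,1]^{\Z_M}$, let $\tilde F(x)$ be the mean of $F$ on the random set
that contains each cell $u$ independently with probability $x(u)$. The
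function $\tilde F$ is affine and nondecreasing in each coordinate
separately. Put
$$
x_n(u)={\bf 1}_\Gamma(u)\cdot\min(\rho Y_n(u),1).
$$
Each coordinate of $x_n$ is a supermartingale.

Given $\cF_{n-1}$, at most one cell $u\in\Gamma$ has $\mu_n(u)>0$. The
other cells of $\Gamma$ have $\xi_n(u)=\mu_n(u)=0$ almost surely. So only
one coordinate, known in advance, can change in passing from $x_{n-1}$ to
$x_n$. It follows that $\tilde F(x_n)$ is a supermartingale. By the proof
of $(i)$ we have $x_{n_*}\geq{\bf 1}_{B\cap\Gamma}$. Therefore
$$
\E F(B\cap\Gamma)\leq\E\tilde F(x_{n_*})\leq\tilde F(x_0)\leq\bar F(h).
\qedhere
$$
\end{proof}

\begin{thebibliography}{HSSZ}
\bibitem[Fr]{Fr} D.~Freedman. Another note on the Borel--Cantelli lemma and
the strong law, with the Poisson approximation as a by-product. {\it Ann.
Probab.} {\bf 1} (1973), 910--925.
\end{thebibliography}

\end{document}
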